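\documentclass[12pt,a4paper,leqno,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{The shortest disjunctive normal form\\ of a random Boolean function\\ and a coupling of random subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Kuznetsov's lower bound $2^n/(\log_2n\,\log_2\log_2n)$ on the length of a shortest disjunctive normal form of a random Boolean function is asymptotically attained for an explicit infinite set of $n$. Hence its constant is best possible. For all large $n$ the length exceeds the bound by a factor smaller than $1.089$, while the factor in Pippenger's upper bound oscillates between $1.388$ and $1.542$. We also show that the true factor is asymptotically a periodic function of $\log_2(\ln n\,\log_2\log_2n)$, at every point where that function is continuous.
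\end{abstract}

{\bfseries keywords:} random Boolean function, disjunctive normal form, covering by subcubes, coupling

\section{Introduction}\label{Introduction}

A Boolean function of $n$ variables may be identified with the set $Y\subseteq Q^n=\{0,1\}^n$ on which it equals $1$. A conjunction of literals equals $1$ exactly on a subcube of $Q^n$, so a disjunctive normal form (DNF) of the function is a representation of $Y$ as a union of subcubes. We write $\ell(Y)$ for the least number of subcubes in such a representation. The problem of finding short DNFs goes back to Quine~\cite{Quine}.

Let $Q(n,p)$ be the random subset of $Q^n$ which contains each point independently with probability $p$. We study $\ell_n=\ell(Q(n,1/2))$, the length of a shortest DNF of a uniformly random Boolean function. Put
$$
\Lambda=\Lambda(n)=\ln n\cdot\log_2\log_2n,\qquad
M=M(n)=\frac{2^n\ln2}{\Lambda}=\frac{2^n}{\log_2n\,\log_2\log_2n}.
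$$

The order of magnitude of $\ell_n$ is known. Glagolev~\cite{Glagolev} gave a lower bound of order $M$, and Korshunov~\cite{Korshunov} gave an upper bound of the same order. Kuznetsov~\cite{Kuznetsov} showed by counting that $\ell_n\ge(1-o(1))M$ for almost all functions. The best upper bound that we know of is due to Pippenger~\cite{Pippenger}. It states that $\E\ell_n\le(H(n)+o(1))M$, where $H(n)$ oscillates between $1.38826\ldots$ and $1.54169\ldots$. These results leave open whether the constant $1$ in Kuznetsov's bound can be raised, and they do not give the asymptotic value of $\ell_n$ along any sequence of $n$. We show that the constant cannot be raised and we find the asymptotic value along an explicit sequence. For the remaining $n$ we narrow the gap to less than $9\%$, but we do not close it.

Our construction resembles the method by which Rybarczyk~\cite{Rybarczyk} compared a random intersection graph with $G(n,p)$. There a union of random cliques is split into layers, the number of cliques is made Poisson, and each layer is coupled with a set of independent edges at the price of a few additional edges. We also split a union of random subcubes into layers. Each layer is a Poisson family of subcubes of $Q(n,p)$. The points which it covers are coupled with a set of marks, and the marks are exactly independent on every part of the cube in which a later layer operates. The price is a small set of points that are marked without being covered.

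To reach the constant $1$ one has to use each subcube at its full capacity. A point lies in $e^{(1+o(1))\Lambda}$ subcubes of the relevant size. Therefore a layer can require its subcubes to show any pattern of marks whose probability is larger than about $e^{-\Lambda}$. We call the logarithm of the inverse of this probability the cost of a subcube. The cost per point grows continuously as the covering proceeds, whereas the size of a subcube can only be halved. We avoid the resulting loss by letting different parts of the cube be at different stages of the covering. Every subcube then meets many stages at once and pays only their average cost.

Several ideas are borrowed. Staggering the stages is a form of spatial coupling from coding theory~\cite{FZ,KRU}. Choosing subcubes with likelihood weights follows the likelihood encoder~\cite{SCP}. Covering in rounds is R\"odl's nibble~\cite{Rodl}, which was applied to DNFs in~\cite{Pippenger}. Random corrections which keep the probabilities exact, and decreasing sizes in the last rounds, were used for clique covers of random graphs in~\cite{FR,GPW}.

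Section~\ref{SectionResult} contains the statements. Section~\ref{SectionAuxiliary} collects auxiliary facts, among them a short proof of Kuznetsov's bound. The coupling is constructed in Section~\ref{SectionCoupling} and the theorems are deduced in Section~\ref{SectionProofs}. A second moment calculation and a numerical inequality are left to the Appendix.

Limits refer to $n\to\infty$, possibly along a subsequence. An event holds with high probability if its probability tends to $1$. We write $t^+=\max\{t,0\}$ and $h(q)=-q\ln q-(1-q)\ln(1-q)$, with $0\ln0=0$.

\section{Result}\label{SectionResult}

The size of a subcube is a power of two, so the position of $\Lambda$ between consecutive powers of two enters the results. In an interval of such positions we obtain the exact asymptotics.

\begin{tw}\label{Exact}
Let $n\to\infty$ through those integers for which the interval $[\Lambda,1.13\Lambda]$ contains a power of two. Then $\ell_n/M\to1$ in probability and in mean. In particular, over all $n$,
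$$
\liminf_{n\to\infty}\ \frac{\log_2n\,\log_2\log_2n}{2^n}\,\E\ell_n=1.
$$
\end{tw}

The next bound needs no assumption on $n$. It is smaller than the least value of Pippenger's function $H$.

\begin{tw}\label{All}
We have $\limsup\E\ell_n/M<1.089$, and with high probability $\ell_n<1.089M$.
\end{tw}

The position of $\Lambda$ is in fact the only thing on which the ratio $\ell_n/M$ asymptotically depends.

\begin{tw}\label{Limit}
There is a function $\Phi:\mathbb{R}\to[1,1.089]$ of period $1$ with the following properties.
\begin{itemize}
\item[(i)] The function $2^{-\theta}\Phi(\theta)$ is non-increasing, so $\Phi$ has at most countably many discontinuities.
\item[(ii)] If $\Phi$ is continuous at $\theta$ and $\log_2\Lambda(n)\to\theta$ modulo $1$, then $\ell_n/M\to\Phi(\theta)$ in probability and in mean.
\item[(iii)] $\Phi(\theta)=1$ for $-\log_21.13<\theta<0$.
\end{itemize}
\end{tw}

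We do not evaluate $\Phi$ outside the interval in (iii) and its translates. In particular we do not prove that $\Phi$ exceeds $1$ anywhere, although we expect that it does. For sparser random functions the method does show that no leading constant exists.

\begin{tw}\label{Sparse}
Fix $0<p<1/e$. Let $K=K(n)$ be a power of two such that $K/\Lambda\to x$, where
$$
\frac1{2\ln(1/p)}<x\le\frac1{1+\ln(1/p)}.
$$
Then $\Lambda\,2^{-n}\ell(Q(n,p))\to p/x$ in probability.
\end{tw}

With high probability every subcube contained in $Q(n,1/2)$ has fewer than $2n$ points, because there are only $3^n$ subcubes. Thus the least number of literals in a DNF is $(1+o(1))n\ell_n$, and the probability statements of Theorems~\ref{Exact}--\ref{Limit} carry over to this measure of size.

\section{Auxiliary definitions, inequalities and facts}\label{SectionAuxiliary}

\subsection{Subcubes}

We identify $Q^n$ with $\F_2^n$ and call the indices $1,\ldots,n$ directions. For a set $J$ of directions, a \emph{$J$-fibre} is a coset of the span of the unit vectors $e_j$, $j\in J$. A subcube $B$ is a $J$-fibre for some $J$, and we write $\dir B=J$. The subcubes contained in $B$ are its \emph{faces}. Note that $\Lambda(n')\sim\Lambda(n)$ whenever $\ln n'\sim\ln n$.

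A point lies in at most $n^d$ subcubes of dimension $d$. This gives the first fact.

\begin{fact}\label{Large}
If $2^d=\Theta(\Lambda)$, then $n^d=e^{(1+o(1))\Lambda}$. The expected number of points lying in a subcube of dimension at least $d$ contained in $Q(n,p)$ is at most
$$
2^n\exp\left((1+o(1))\Lambda-2^d\ln(1/p)\right).
$$
\end{fact}

\begin{fact}[Kuznetsov~\cite{Kuznetsov}]\label{Lower}
For every $\eps>0$, with high probability $\ell_n\ge(1-\eps)M$.
\end{fact}
\begin{proof}
Choose $d$ with $4\Lambda\le2^d<8\Lambda$ and let $m=\lfloor(1-\eps)M\rfloor$. By Fact~\ref{Large}, with high probability at most $2^n/n$ points lie in subcubes of dimension at least $d$ contained in $Q(n,1/2)$. If this holds and $\ell_n\le m$, then $Q(n,1/2)$ is a union of at most $2^n/n$ points and at most $m$ subcubes of dimension less than $d$. The number of such unions is at most
$$
2^{o(2^n)}\left(\frac{e2^nn^d}{m}\right)^m=2^{(1-\eps+o(1))2^n},
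$$
which is $o(2^{2^n})$.
\end{proof}

\begin{fact}\label{Upper}
If $n'=n-\lfloor\sqrt n\rfloor$, then $\E\big(\ell_n-2^{n-n'}\E\ell_{n'}\big)^+=o(M)$.
\end{fact}
\begin{proof}
Cover the $2^{n-n'}$ fibres of the first $n'$ directions separately. This bounds $\ell_n$ by a sum of independent copies of $\ell_{n'}\le2^{n'}$. The standard deviation of the sum is at most $2^{n-(n-n')/2}=o(M)$.
\end{proof}

We also use the following simple observation.

\begin{fact}\label{Mean}
Let $X_n\ge0$ and $\limsup\E X_n\le c$. If $\Pra{X_n<c-\eps}\to0$ for every $\eps>0$, then $\E|X_n-c|\to0$.
\end{fact}

\subsection{Coupling}

Marks will be produced by the optimal coupling of two Bernoulli variables.

\begin{fact}\label{Mark}
Let $A$ be an event of probability $q$ and let $q^*\in[0,1]$. There is an event $A^*$, determined by $A$ and one independent uniform random variable, such that $\Pra{A^*}=q^*$ and $\Pra{A^*\setminus A}=(q^*-q)^+$. If $q^*\le q$, then $A^*\subseteq A$.
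\end{fact}

\subsection{Hoeffding's bound}

\begin{fact}[\cite{Hoeffding}]\label{Hoeff}
Let $X$ be a sum of at most $N$ independent random variables, each with values in an interval of length $C$. Then $\Pra{X\ge\E X+t}\le\exp(-2t^2/(NC^2))$ for $t\ge0$.
\end{fact}

\section{Coupling of a union of subcubes and $Q(n,p)$}\label{SectionCoupling}

\subsection{One Poisson layer}

Let $J$ be a set of directions. Suppose that every point $v$ has a random \emph{state} $\sigma_v$, taken from a finite set, and that the states within each $J$-fibre are independent. Let $R_v=r_v(\sigma_v)$, where $r_v$ is a deterministic function such that
$$
0\le r_v\le\ln^2n\qquad\text{and}\qquad\E R_v=1.
$$
For $A\subseteq Q^n$ put $R(A)=\prod_{v\in A}R_v$. For a subcube $B$ with $\dir B\subseteq J$, let $\Pr_B$ be the probability measure with density $R(B)$. Under $\Pr_B$ the states in $B$ are still independent. Fix a constant $\gamma>0$ and call $B$ \emph{light} if
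$$
R(F)\le e^{(1-\gamma)\Lambda}\quad\text{for every face $F$ of $B$.}
$$

Let $b(B)\ge0$ be deterministic weights which vanish unless $\dir B\subseteq J$ and $|B|\le\ln^2n$. Put $b(v)=\sum_{B\ni v}b(B)$. We assume that for every point $v$ and every set $U$ of directions
\begin{equation}\label{Spread}
\sum_{B\ni v,\ U\subseteq\dir B}b(B)\le b(v)\left(\frac{\ln^3n}{n}\right)^{|U|}.
\end{equation}
A \emph{round} is the following experiment. Given the states, each light subcube $B$ is chosen a Poisson number of times with mean $b(B)R(B)$, independently of the other subcubes. A point is \emph{covered} if it lies in a chosen subcube. Every covered point has $R_v>0$, and the expected number of chosen subcubes is at most $\sum_Bb(B)$.

\begin{lem}\label{Round}
Let $\sigma$ be a possible state of $v$ with $r_v(\sigma)\ge1$. Suppose that
$$
\Pr\nolimits_B\{B\text{ is light}\mid\sigma_v=\sigma\}\ge1-\zeta
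$$
for all $B\ni v$ with $b(B)>0$, where $\zeta=\zeta(n)\to0$. Then
$$
\Pra{v\text{ is covered}\mid\sigma_v=\sigma}\ge1-\exp\big(-b(v)r_v(\sigma)\big)-o(1),
$$
where the error term depends only on $n$, $\gamma$ and $\zeta$.
\end{lem}

The proof is given in the Appendix. The lemma can be applied repeatedly, since independence is restored whenever we turn to unused directions.

\begin{fact}\label{Fresh}
Start with independent states and perform rounds with pairwise disjoint sets of directions $J_1,J_2,\ldots$. After each round update the state of each point $v$, using only its old state, whether it was covered, and a private random variable. Then after $t$ rounds the histories of distinct $(J_1\cup\ldots\cup J_t)$-fibres are independent. Consequently, if $J$ is disjoint from $J_1\cup\ldots\cup J_t$, then the histories of the points of any $J$-fibre are independent.
\end{fact}
\begin{proof}
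Each subcube chosen in the first $t$ rounds lies in one $(J_1\cup\ldots\cup J_t)$-fibre, and its choice depends only on the states in that fibre. This gives the first claim by induction. A $J$-fibre meets each of these fibres in at most one point.
\end{proof}

\subsection{Covering a sparse remainder}

The next lemma is a version of Korshunov's bound which is uniform in the density. Put $\psi(\delta)=\delta\ln(e/\delta)$. This function is increasing and concave on $[0,1]$.

\begin{lem}\label{Rest}
Uniformly in $\delta\in[0,1]$ we have $\E\ell(Q(n,\delta))\le(16\psi(\delta)+o(1))2^n/\Lambda$.
\end{lem}
\begin{proof}
At the start all points of $Q(n,\delta)$ are called unmarked. Let $u_i=2^{-i}\delta$. We perform a round for each $i\ge0$ with $u_i\ge1/\ln^2n$, and before round $i$ each point will be unmarked with probability exactly $u_i$. There are fewer than $\ln n$ rounds, so we may give them disjoint sets $J_i$ of $\lfloor n/\ln n\rfloor$ directions.

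In round $i$ let $R_v=1/u_i$ for unmarked $v$ and $R_v=0$ otherwise. Let $K_i$ be the largest power of two not exceeding $\Lambda/(2\ln(e/u_i))$. Give equal weights to all subcubes of size $K_i$ with directions in $J_i$, so that $b(v)=u_i$ for every $v$. Then \eqref{Spread} holds, and all these subcubes are light for $\gamma=1/2$.

By Fact~\ref{Fresh} and Lemma~\ref{Round}, an unmarked point is covered with probability at least $1-e^{-1}-o(1)>1/2$. By Fact~\ref{Mark} we may mark it with probability exactly $1/2$, and only if it is covered.

The expected number of subcubes chosen in round $i$ is at most $2^nu_i/K_i\le4\psi(u_i)2^n/\Lambda$, and $\sum_i\psi(u_i)\le4\psi(\delta)$. The points left unmarked at the end are taken as subcubes of dimension $0$. Their expected number is at most $2^n/\ln^2n=o(2^n/\Lambda)$.
\end{proof}

\subsection{Staggered layers}

Fix $p\in(0,1)$. A \emph{scheme} consists of numbers $p=u_0\ge u_1\ge\ldots\ge u_S>0$ and of steps $s=1,\ldots,S$. Step $s$ has
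\begin{itemize}
\item a \emph{type} $i(s)\in\{1,\ldots,k\}$, where every type occurs,
\item an \emph{intensity} $\eta_s>0$,
\item a number $\xi_s\in[u_{s-1},1]$, with $\xi_s=1$ if $u_{s-1}=p$.
\end{itemize}
None of these depends on $n$. In step $s$ the density of unmarked points is meant to drop from $u_{s-1}$ to $u_s$, and a proportion $\xi_s$ of the points of a chosen subcube is meant to be unmarked. The \emph{cost} of the step is
\begin{equation}\label{Cost}
y_s=\xi_s\ln\frac{\xi_s}{u_{s-1}}+(1-\xi_s)\ln\frac{1-\xi_s}{p-u_{s-1}},
\end{equation}
where the second term is $0$ if $\xi_s=1$. By the log-sum inequality $y_s\ge\ln(1/p)>0$. We put
$$
\lambda_i=\sum_{i(s)=i}\eta_s,\qquad I_i=\sum_{i(s)=i}\eta_sy_s,\qquad
\delta=u_S+\sum_{s=1}^S\left(u_{s-1}e^{-\eta_s\xi_s/u_{s-1}}-u_s\right)^+,
$$
and call $\delta$ the \emph{loss} of the scheme.

In the following lemma only the average cost $I_i/\lambda_i$ of each type is restricted. Individual steps may be much more expensive.

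\begin{lem}\label{Scheme}
Consider a scheme with loss $\delta<1$. For each type $i$ let $K_i=K_i(n)$ be a power of two such that $K_i/\Lambda\to x_i>0$ and $x_iI_i<\lambda_i$. Then
$$
\limsup\ \Lambda\,2^{-n}\,\E\ell(Q(n,p))\le\sum_{i=1}^k\frac{\lambda_i}{x_i}+16\psi(\delta).
$$
\end{lem}
\begin{proof}
Choose $\gamma>0$ with $x_iI_i<(1-4\gamma)\lambda_i$ for all $i$, and fix a small $\eps>0$. For a large constant $m$ there are maps $g_i$ from $\F_2^m$ to the set of steps of type $i$ for which the proportions $f_s=2^{-m}|g_{i(s)}^{-1}(s)|$ satisfy
\begin{equation}\label{Proportions}
|\lambda_{i(s)}f_s-\eta_s|<\eps\qquad\text{and}\qquad x_i\sum_{i(s)=i}f_sy_s<1-3\gamma
\end{equation}
for all $s$ and $i$. Finally choose a constant $D$ with $\lambda_i/\sqrt D<\eps$ for all $i$.

\medskip
\noindent\emph{The timetable.}
Let $Z=(\F_2^m)^{kD}$. We call the elements of $Z$ \emph{classes} and its $kD$ coordinates \emph{digits}. Assign $D$ digits to each type, and write $g^{(j)}=g_i$ if digit $j$ has type $i$. For $z\in Z$ put
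$$
\tau(z)=\sum_jg^{(j)}(z_j).
$$
There is one round for each integer $t$ with $-kDS\le t\le S$, and the rounds are performed in increasing order of $t$. Class $z$ performs step $s$ in round $s-\tau(z)$ and is idle in the other rounds. So every class performs all steps in the right order.

A \emph{$j$-line} is a set of $2^m$ classes which agree in all digits other than $j$. Its type is the type of digit $j$. The number $g^{(j)}(z_j)-\tau(z)$ is the same for all classes $z$ of a $j$-line, and we call the line \emph{active} in the round with this number. Two properties follow directly.
\begin{itemize}
\item[(a)] When a $j$-line of type $i$ is active, its class $z$ performs step $g^{(j)}(z_j)$. Thus, for each step $s$ of type $i$, a proportion $f_s$ of the classes of the line perform step $s$.
\item[(b)] When class $z$ performs step $s$, it lies on exactly $N_s(z)=|\{j:g^{(j)}(z_j)=s\}|$ active lines, all of type $i(s)$. An idle class lies on no active line.
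\end{itemize}

\medskip
\noindent\emph{The subcubes.}
Set aside a set $J_*$ of $\lfloor n/2\rfloor$ directions. Split the other directions into a constant number of pools, each of size $\Theta(n)$. For every round $t$ there is a pool $P_t^0$, and there is a pool $P_t^{j,\nu}$ for every digit $j$ and every $\nu\in\{1,\ldots,m\}$. Let $J_t$ be the union of the pools of round $t$.

Define a linear map $\varphi:Q^n\to Z$ as follows. A unit vector whose direction lies in some $P_t^{j,\nu}$ is sent to the $\nu$-th basis vector of digit $j$. All other unit vectors are sent to $0$. The class of a point $v$ is $\varphi(v)$. Since $\varphi$ is onto, all classes contain equally many points.

Let $\mathcal L$ be a $j$-line of type $i$ which is active in round $t$. Consider the subcubes of size $K_i$ in $\varphi^{-1}(\mathcal L)$ which have one direction in each of $P_t^{j,1},\ldots,P_t^{j,m}$ and all other directions in $P_t^0$. Each of them has exactly $2^{-m}K_i$ points in every class of $\mathcal L$. Give them equal weights $b(B)$, so that their total weight at each point of $\varphi^{-1}(\mathcal L)$ is $\lambda_i/D$. Doing this for all active lines defines the weights of round $t$.

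Condition \eqref{Spread} holds, because the pools have size $\Theta(n)$ and the dimensions are $O(\ln\ln n)$. By (b), a point $v$ of class $z$ which performs step $s$ has
$$
b(v)=\eta_s(z):=N_s(z)\lambda_{i(s)}/D.
$$
For each digit the lines partition $Z$, and each line is active exactly once. So the total weight of all subcubes in all rounds is
\begin{equation}\label{Number}
\sum_{i=1}^kD\cdot\frac{2^n\lambda_i}{DK_i}=\frac{2^n}{\Lambda}\left(\sum_{i=1}^k\frac{\lambda_i}{x_i}+o(1)\right).
\end{equation}

\medskip
\noindent\emph{The marks.}
A point is in one of three states: outside $Q(n,p)$, unmarked, or marked. At the start all points of $Q(n,p)$ are unmarked. We maintain the property that, just before a point performs step $s$, these states have probabilities exactly $1-p$, $u_{s-1}$ and $p-u_{s-1}$. For such a point we let $R_v$ be equal to
$$
0,\qquad\frac{\xi_s}{u_{s-1}},\qquad\frac{1-\xi_s}{p-u_{s-1}},
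$$
respectively; the third state does not occur if $u_{s-1}=p$. For idle points we let $R_v=1$. Then $\E R_v=1$, and every chosen subcube is contained in $Q(n,p)$. By Fact~\ref{Fresh} the states are independent on $J_t$-fibres before round $t$.

Let $B$ be a subcube with positive weight which belongs to a line of type $i$. Under $\Pr_B$ the variables $\ln R_v$, $v\in B$, are independent and bounded. If $v$ performs step $s$, then $\ln R_v$ has mean $y_s>0$. By (a) and \eqref{Proportions}, for every face $F$ of $B$ the mean of $\ln R(F)$ is at most
$$
K_i\sum_{i(s)=i}f_sy_s\le(1-2\gamma)\Lambda.
$$
Conditioning one point to be unmarked changes this mean by $O(1)$. There are at most $K_i^2$ faces. So by Fact~\ref{Hoeff} the conditional $\Pr_B$-probability that $B$ is not light is $e^{-\Omega(\Lambda)}$.

By Lemma~\ref{Round}, an unmarked point of class $z$ which performs step $s$ is therefore covered with probability at least
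$$
1-e^{-\eta_s(z)\xi_s/u_{s-1}}-o(1).
$$
Using Fact~\ref{Mark} we mark it with probability exactly $1-u_s/u_{s-1}$. This maintains the required law of the states. The probability that the point becomes marked in this step without being covered is at most
\begin{equation}\label{Debt}
\left(u_{s-1}e^{-\eta_s(z)\xi_s/u_{s-1}}-u_s\right)^++o(1).
\end{equation}

\medskip
\noindent\emph{The remainder.}
Let $Y$ be the set of points of $Q(n,p)$ which are never covered. A point of $Y$ is either unmarked at the end, or was marked in some step without being covered.

The main term in \eqref{Debt} is a $1$-Lipschitz function of $\eta_s(z)$. For a uniformly random class $z$, the variable $N_s(z)$ is binomial with parameters $D$ and $f_s$. By \eqref{Proportions} and the choice of $D$, the average of $|\eta_s(z)-\eta_s|$ over $z$ is less than $2\eps$. Hence
$$
2^{-n}\E|Y|\le\delta+2S\eps+o(1).
$$
By Fact~\ref{Fresh}, the events $\{v\in Y\}$ are independent on each $J_*$-fibre. They have the same probability on such a fibre, because the construction is invariant under translations in the directions of $J_*$. Apply Lemma~\ref{Rest} in each $J_*$-fibre. Since $\psi$ is concave and increasing, we obtain
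$$
\E\ell(Y)\le\big(16\psi(\delta+2S\eps)+o(1)\big)2^n/\Lambda.
$$
The chosen subcubes together with a shortest cover of $Y$ have union $Q(n,p)$. Adding \eqref{Number} and letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Main coupling lemma}

We now pass to a continuous family of schemes. A \emph{stage} is a triple $(c,c',a)$ with $0\le c<c'\le p\le a\le\infty$ and $a>c'$. During a stage the density $w$ of marked points grows from $c$ to $c'$, and we use $\xi(w)=1-w/a$. Let $y(w)$ be the cost \eqref{Cost} with $p-w$ in place of $u_{s-1}$ and $\xi(w)$ in place of $\xi_s$. The \emph{length} and the \emph{cost} of the stage are
$$
\lambda(c,c',a)=\int_c^{c'}\frac{dw}{\xi(w)},\qquad I(c,c',a)=\int_c^{c'}\frac{y(w)}{\xi(w)}\,dw.
$$
For $a=\infty$ we have $y(w)=-\ln(p-w)$, and so
\begin{equation}\label{Partition}
\lambda(0,p,\infty)=p,\qquad I(0,p,\infty)=p\ln(e/p).
\end{equation}
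For finite $a$ we have $y(w)=\xi(w)\ln\frac{a-w}{p-w}-\ln a$. Put $H_a(w)=(a-w)h\big(\frac{p-w}{a-w}\big)$, so that $H_a'(w)=-\ln\frac{a-w}{p-w}$. Then
\begin{equation}\label{Closed}
\begin{split}
\lambda(c,c',a)&=a\ln\frac{a-c}{a-c'},\\
I(c,c',a)&=H_a(c)-H_a(c')-\lambda(c,c',a)\ln a.
\end{split}
\end{equation}
Differentiating gives $\partial I/\partial a=-\ln a\cdot\partial\lambda/\partial a$, and $\partial\lambda/\partial a<0$. Hence
\begin{equation}\label{Monotone}
I(c,c',a)\text{ decreases in $a$ for $a\le1$ and increases in $a$ for $a\ge1$.}
\end{equation}

\begin{lem}\label{Main}
Take finitely many stages whose intervals $[c,c']$ form a subdivision of $[0,p]$. Give each stage a type from $\{1,\ldots,k\}$, and let $\lambda_i$ and $I_i$ be the total length and the total cost of the stages of type $i$. Let $K_i$ be powers of two with $K_i/\Lambda\to x_i>0$, and suppose that for all $i$
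$$
x_iI_i\le\lambda_i\qquad\text{and}\qquad x_i\ln(1/p)<1.
$$
Then
$$
\limsup\ \Lambda\,2^{-n}\,\E\ell(Q(n,p))\le\sum_{i=1}^k\frac{\lambda_i}{x_i}.
$$
\end{lem}
\begin{proof}
Fix $\eps>0$. We begin a scheme with one step of each type, having $u_s=p$, $\xi_s=1$ and $\eta_s=\eps$. These steps add nothing to the loss. Their cost is $\ln(1/p)<1/x_i$, so after including them the inequalities $x_iI_i\le\lambda_i$ become strict.

Next take $\eps'\in(0,\eps)$ so small that the inequalities remain strict when the interval $[p-\eps',p]$ is removed from the stages. Subdivide $[0,p-\eps']$ into short intervals, each contained in one stage. An interval $[w,w+\Delta]$ gives a step of the type of its stage, with
$$
u_{s-1}=p-w,\qquad u_s=p-w-\Delta,\qquad\xi_s=\xi(w),\qquad\eta_s=\Delta/\xi(w).
$$
This step is admissible, since $1\ge\xi(w)\ge1-w/p\ge p-w$ and $\xi(0)=1$. It adds
$$
u_{s-1}e^{-\Delta/u_{s-1}}-u_{s-1}+\Delta\le\frac{\Delta^2}{2\eps'}
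$$
to the loss.

The sums of $\eta_s$ and of $\eta_sy_s$ over these steps are Riemann sums for the lengths and the costs. So for a fine subdivision the scheme satisfies the assumptions of Lemma~\ref{Scheme}, has loss at most $2\eps$, and has total intensity at most $\lambda_i+2\eps$ in type $i$. Now let $\eps\to0$.
\end{proof}

\section{Proof of the theorems}\label{SectionProofs}

In the first two proofs $p=1/2$. By passing to subsequences we may assume that the ratio to $\Lambda$ of the power of two under consideration converges.

\begin{proof}[Proof of Theorem~\ref{Exact}]
Let $K$ be a power of two with $K/\Lambda\to x\in[1,1.13]$. By Facts~\ref{Lower} and~\ref{Mean} it is enough to show that
\begin{equation}\label{Aim}
\limsup\ \Lambda\,2^{-n}\E\ell_n\le\ln2.
\end{equation}
We use only stages with $a=1$. By \eqref{Closed}, the stage $(0,1/2,1)$ has length $\ln2$ and cost $h(1/2)=\ln2$. So for $x=1$ Lemma~\ref{Main} gives \eqref{Aim} at once.

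Let $x>1$ and put $\omega=(x-1)\ln2<0.1$. For $0\le t\le\ln2-\omega$ the stage
$$
\big(1-e^{-t},\,1-e^{-t-\omega},\,1\big)
$$
has length $\omega$, and its cost depends continuously on $t$. For $t=0$ we have $w\le0.1$ throughout the stage, so $y(w)\le\ln(1/0.4)<1$ and the cost is less than $2\omega/x$. For $t=\ln2-\omega$ the cost is $\frac12e^{\omega}h(1-e^{-\omega})$. We check in the Appendix that
\begin{equation}\label{End}
\tfrac12e^{\omega}h(1-e^{-\omega})\ge\frac{2\omega\ln2}{\ln2+\omega}=\frac{2\omega}{x}
\qquad\text{for }0<\omega\le0.13\ln2.
\end{equation}
Hence for some $t$ the cost is exactly $2\omega/x$.

Give this stage type $2$, with $K_2=K/2$. Give the rest of $[0,1/2]$ type $1$, with $K_1=K$ and again $a=1$. Then $x_2I_2=\omega=\lambda_2$, and
$$
x_1I_1=x\ln2-2\omega=\ln2-\omega=\lambda_1.
$$
Also $x\ln2<1$. Lemma~\ref{Main} now bounds the left side of \eqref{Aim} by $I_1+I_2=\ln2$.

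Since $\log_2\Lambda(n)$ tends to infinity with increments tending to $0$, infinitely many $n$ satisfy the assumption of the theorem. Together with Fact~\ref{Lower} this gives the value of the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{All}]
We may assume that there is a power of two $K$ with
$$
K/\Lambda\to x\in\left[\frac1{2\ln2},\frac1{\ln2}\right),\qquad\frac1{2\ln2}=0.7213\ldots
$$
Formula \eqref{Closed} gives the following values, rounded in the last digit.
$$
\begin{array}{c|ccc}
(c,c',a)&\lambda&I&\lambda/I\\ \hline
(0,\,1/2,\,2/3)&0.92420&0.74962&1.2329\\
(0,\,1/2,\,16/5)&0.54368&0.75450&0.7206\\ \hline
(0,\,1/4,\,1/2)&0.34657&0.24023&1/\ln2\\
(0,\,1/4,\,2)&0.26706&0.22185&1.2038\\ \hline
(1/4,\,1/2,\,1)&0.40547&0.47739&0.8493\\
(1/4,\,1/2,\,2)&0.30830&0.50401&0.6117
\end{array}
$$

Suppose that $x\le1.23$. By continuity there is $a\in[2/3,16/5]$ for which the stage $(0,1/2,a)$ has $\lambda/I=x$. By \eqref{Monotone} its cost is less than $0.7546$. We apply Lemma~\ref{Main} with this single stage and $K_1=K$.

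Suppose that $x>1.23$. There is $a_1\in[1/2,2]$ for which the stage $(0,1/4,a_1)$ has $\lambda/I=x$. There is also $a_2\in[1,2]$ for which the stage $(1/4,1/2,a_2)$ has $\lambda/I=x/2$. By \eqref{Monotone} their total cost is less than $0.2403+0.5041<0.7546$. We apply Lemma~\ref{Main} with these two stages, $K_1=K$ and $K_2=K/2$.

In both cases $\sum_i\lambda_i/x_i$ equals the total cost. Therefore
$$
\limsup\E\ell_n/M\le0.7546/\ln2<1.089.
$$
The bound with high probability follows from Fact~\ref{Upper} and Markov's inequality, since $2^{n-n'}M(n')\sim M(n)$.
\end{proof}

For Theorem~\ref{Limit} we need to transfer an optimal cover from a cube of fixed dimension to much larger cubes. Put $G(n)=\E\ell_n/M(n)$.

\begin{lem}\label{Lift}
For every $\eps>0$ the following holds for all sufficiently large constants $T$. If $K$ is a power of two with $K/\Lambda(n)\to x$ and $0<x\Lambda(T)\le1/(1+\eps)$, then
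$$
\limsup G(n)\le\frac{G(T)}{x\Lambda(T)}+\eps.
$$
\end{lem}
\begin{proof}
Fix a shortest cover for each subset of $Q^T$. For a subcube $C\subseteq Q^T$ let $\pi_C\le1/2$ be the probability that $C$ belongs to the cover of $Q(T,1/2)$. Then $\sum_C\pi_C=\E\ell_T$.

Write $Q^n=Q^T\times Q^{n-T}$. Let $Y_C$ be the set of those $v\in Q^{n-T}$ for which $C$ belongs to the cover of the section of $Q(n,1/2)$ over $v$. The sections are independent, so $Y_C$ is distributed as $Q(n-T,\pi_C)$. Moreover $Q(n,1/2)=\bigcup_CC\times Y_C$, and hence $\ell_n\le\sum_C\ell(Y_C)$.

Call $C$ \emph{rare} if $\pi_C<e^{1-(1+\eps)\Lambda(T)}$. If $C$ is not rare, then $x\ln(e/\pi_C)\le1$. So Lemma~\ref{Main} and \eqref{Partition}, with $p=\pi_C$, give
$$
\E\ell(Y_C)\le(\pi_C/x+o(1))2^{n-T}/\Lambda(n).
$$
For rare $C$ we use Lemma~\ref{Rest}. Summing over $C$, we get
$$
\limsup G(n)\le\frac{G(T)}{x\Lambda(T)}+\frac{16}{2^T\ln2}\sum_{C\text{ rare}}\psi(\pi_C).
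$$

It remains to show that the last sum is $o(2^T)$ as $T\to\infty$. Choose $d$ with $4\Lambda(T)\le2^d<8\Lambda(T)$. There are at most $2^Te^{(1+o(1))\Lambda(T)}$ subcubes of dimension less than $d$, and each rare one contributes at most $e^{-(1+\eps-o(1))\Lambda(T)}$. A subcube of dimension $j\ge d$ has $\pi_C\le2^{-2^j}$. These subcubes contribute at most
$$
2^T\sum_{j\ge d}T^j\,2^{j+1}\,2^{-2^j}=o(2^T),
$$
because the first term of the series is at most $e^{-\Lambda(T)}$ and each further term is less than half of the preceding one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Limit}]
For every real $\theta$ there are sequences $n\to\infty$ with $\log_2\Lambda(n)\to\theta$ modulo $1$. Let $\Phi(\theta)$ and $\Phi^*(\theta)$ be the smallest and the largest limit point of $G(n)$ along all such sequences. By Fact~\ref{Lower} and Theorem~\ref{All} we have $1\le\Phi\le\Phi^*\le1.089$. Theorem~\ref{Exact} gives (iii).

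Let $\theta<\theta'$ and fix $\eps>0$ with $2^{\theta-\theta'}<1/(1+\eps)$. Choose a large $T$ for which $G(T)$ is close to $\Phi(\theta)$ and $\log_2\Lambda(T)$ is close to $j+\theta$ for some integer $j$. Suppose that $\log_2\Lambda(n)=j_n+\theta'+o(1)$ with integers $j_n$, and put $K=2^{j_n-j}$. Then $K/\Lambda(n)\to x=2^{-j-\theta'}$, and $x\Lambda(T)$ is close to $2^{\theta-\theta'}$. Apply Lemma~\ref{Lift}, let $T\to\infty$ and then let $\eps\to0$. We obtain
$$
\Phi^*(\theta')\le2^{\theta'-\theta}\Phi(\theta)\qquad\text{whenever }\theta<\theta'.
$$
This implies (i). Letting $\theta$ increase to $\theta'$, we also see that $\Phi^*(\theta')=\Phi(\theta')$ if $\Phi$ is continuous at $\theta'$.

So under the assumptions of (ii) we have $G(n)\to\Phi(\theta)$. For $n'=n-\lfloor\sqrt n\rfloor$ we likewise have $G(n')\to\Phi(\theta)$, because $\Lambda(n')\sim\Lambda(n)$. Fact~\ref{Upper} then gives $\E(\ell_n/M-\Phi(\theta))^+\to0$. Combined with the convergence of the means, this proves (ii).
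\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sparse}]
Lemma~\ref{Main} and \eqref{Partition} give
$$
\limsup\Lambda\,2^{-n}\E\ell(Q(n,p))\le p/x.
$$
Since $2x\ln(1/p)>1$, Fact~\ref{Large} shows that with high probability only $o(2^n)$ points lie in subcubes of size at least $2K$ contained in $Q(n,p)$. The other $(p-o(1))2^n$ points of $Q(n,p)$ must be covered by subcubes of size at most $K$. This gives the matching lower bound, and Fact~\ref{Mean} completes the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{Round}]
We may assume that $b(v)>0$. All expectations below are conditional on $\sigma_v=\sigma$. For $B\ni v$ put $\beta(B)=b(B)/b(v)$, and let
$$
A=\sum_{B\ni v}\beta(B)\,R(B\setminus\{v\})\,\mathbf 1\{B\text{ is light}\}.
$$
Given the states, $v$ is covered with probability $1-\exp(-b(v)r_v(\sigma)A)$. For $t\ge0$ and $0\le\eps\le1$ we have $1-e^{-(1-\eps)t}\ge1-e^{-t}-\eps$. So it is enough to show that $A\to1$ in probability.

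By the definition of $\Pr_B$,
$$
\E A=\sum_{B\ni v}\beta(B)\Pr\nolimits_B\{B\text{ is light}\mid\sigma_v=\sigma\}\ge1-\zeta.
$$
By Chebyshev's inequality it remains to prove that $\E A^2\le1+o(1)$.

Let $B$ and $B'$ contain $v$ and have positive weights. Their intersection $F$ is a face of $B$ of dimension $j=|\dir B\cap\dir B'|$. We have
$$
R(B\setminus\{v\})\,R(B'\setminus\{v\})=R(F\setminus\{v\})\,R((B\cup B')\setminus\{v\}).
$$
The last factor has expectation $1$, because $B\cup B'$ lies in one $J$-fibre. If $j=0$, then $R(F\setminus\{v\})=1$. If $j\ge1$ and $B$ is light, then, as $r_v(\sigma)\ge1$,
$$
R(F\setminus\{v\})\le W_j:=\min\left\{(\ln^2n)^{2^j},\ e^{(1-\gamma)\Lambda}\right\}.
$$
The dimension of $B$ is at most $\ln n$. So by \eqref{Spread}, for a fixed $B$ the subcubes $B'$ sharing exactly $j$ directions with $B$ have total $\beta$-weight at most $(\ln^4n/n)^j$. Hence
$$
\E A^2\le1+\sum_{1\le j\le\ln n}\left(\frac{\ln^4n}{n}\right)^jW_j.
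$$

If $2^j\le j\ln n/(4\ln\ln n)$, then $W_j\le n^{j/2}$. These terms add up to $O(\ln^4n/\sqrt n)$.

For every other $j$ we have $2^j>\ln n/(4\ln\ln n)$, and so $j\ge(1-o(1))\log_2\log_2n$. The corresponding term is at most
$$
\exp\big(-(1-o(1))j\ln n+(1-\gamma)\Lambda\big)\le e^{-\gamma\Lambda/2}.
$$
There are at most $\ln n$ such terms. Thus $\E A^2\le1+o(1)$, and all estimates are uniform in $v$.
\end{proof}

\begin{proof}[Proof of \eqref{End}]
Put $\rho(\omega)=(e^\omega-1)/\omega$ and $L(\omega)=-\ln(1-e^{-\omega})$. Then $e^\omega h(1-e^{-\omega})=\omega(1+\rho L)$. So \eqref{End} is equivalent to
$$
\chi(\omega):=(\ln2+\omega)(1+\rho L)\ge4\ln2.
$$
Since $\rho L'=-1/\omega$, we have
$$
\chi'=\big(\rho+(\ln2+\omega)\rho'\big)L-\frac{\ln2}{\omega}.
$$
For $0<\omega\le0.1$ we have $\rho\le1.06$ and $\rho'\le0.54$, and moreover
$$
\omega L\le\omega\big(\ln(1/\omega)+\omega/2\big)<0.24.
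$$
Therefore $\omega\chi'<1.5\cdot0.24-\ln2<0$, so $\chi$ decreases on $(0,0.1]$.

At $\omega=0.13\ln2=0.0901\ldots$ we have $\rho>1.046$ and $L>2.451$. This gives $\chi>2.79>4\ln2$.
\end{proof}

\end{document}
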